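\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\ba}{\mathbf{A}}
\newcommand{\Bases}{\mathcal{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ires}{\operatornamewithlimits{iRes}}
\newcommand{\res}{\operatornamewithlimits{Res}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\ParHom}{ParHom}
\DeclareMathOperator{\ParEnd}{ParEnd}
\DeclareMathOperator{\SParEnd}{SParEnd}
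\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of the residue formulas on parabolic Higgs moduli spaces]{A short proof of the residue formulas for equivariant Euler characteristics on parabolic $\mathrm{SL}_2$- and $\mathrm{SL}_3$-Higgs moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trapeznikova has expressed the equivariant Euler characteristics of line bundles, and of their tautological twists, on moduli spaces of strongly parabolic $\mathrm{SL}_2$- and $\mathrm{SL}_3$-Higgs bundles as sums of iterated residues indexed by the types of fixed-point components. We give a shorter proof of these formulas, including their term-by-term interpretation. One Gaussian integral over a product of Jacobians produces the integrand for all components with nonzero Higgs field. The components parametrizing parabolic triples are handled by computing an Euler characteristic on a smooth stack in two ways. This replaces the GIT construction, the variation of stability and the master spaces of the original proof. As in that proof, the component with zero Higgs field is evaluated by the known residue formula for parabolic bundles.
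\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge2$ and a point $p\in C$, and write $K$ for the canonical bundle. A regular vector $c$ of parabolic weights determines two moduli spaces: the projective variety $\Ps_0(c)$ of stable $\mathrm{SL}_r$-bundles with a full flag at $p$, and the noncompact variety $\Hs_0(c)\supset\Ps_0(c)$ of stable strongly parabolic Higgs bundles. Both carry line bundles $\mathcal L(k;\lambda)$ and tautological classes $\pi_!(U_\nu\otimes K^{1/2})$. On $\Ps_0(c)$, Verlinde's formula \cite{Ver} for the line bundles can be recast as an iterated residue \cite{Sz,SzT}, and this form extends to their tautological twists \cite{Taut}.

On $\Hs_0(c)$ one considers Euler characteristics $\chi_t$ that are equivariant for the rescaling of the Higgs field. The equivariant Verlinde formula, predicted in \cite{GP} and proved in \cite{AGP,HL}, computes them as sums over the solutions of Bethe equations. Extending a rank $2$ calculation of \cite{ChHSz}, Trapeznikova \cite{Tr} recently found explicit residue formulas for $r=2,3$, and showed that their terms are the contributions of the different types of fixed points. Most of that proof concerns fixed points with nonzero Higgs field. For sums of line bundles, it writes out every characteristic class in the cohomology of symmetric products of $C$. For the sum of a line bundle and a bundle of rank $2$, it constructs moduli spaces of parabolic triples by GIT, varies their stability parameter, builds a master space at each wall, and carries out a second calculation of characteristic classes there.

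We give a shorter proof of the full result, which is stated as Theorem~\ref{thm:main}. The types of fixed points are the ordered partitions $\mu$ of $\{1,\dots,r\}$. In \S\ref{S:formulas} we attach to $\mu$ a point $q_\mu$ of the Cartan subalgebra and a set $\Bases[\mu]$ of one or two bases. We also define an explicit function $[\Omega_d]$ for each vector $d$ in the root lattice $\Lambda$. The part of the result that concerns nonzero Higgs fields then reads as follows.

\begin{theorem}\label{thm:intro}
Let $r\in\{2,3\}$, let $\V$ be $\mathcal L(k;\lambda)$ or $\mathcal L(k;\lambda)\otimes\pi_!(U_\nu\otimes K^{1/2})$, and let $\mu$ have at least two parts. The fixed points of parabolic type $\mu$ contribute
\[
\sum_{\bb\in\Bases[\mu]}\ \sum_{d\in\Lambda_\bb}\ \ires_{q_\mu,\bb}\,[\Omega_d],
\qquad\text{where}\quad
\Lambda_\bb=\Bigl\{d\in\Lambda:\ c-d\in\sum_{\beta\in\bb}\mathbb R_{>0}\,\beta\Bigr\},
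\]
to $\chi_t(\Hs_0(c),\V)$. Only finitely many terms of the sum are nonzero.
\end{theorem}

\noindent\textbf{Organization of the paper and our approach.}
The notation and the main theorem are in \S\ref{S:setup}. In \S\ref{S:zero} we write the integrand of the localization formula as an exponential, for an arbitrary family of parabolic bundles, and we evaluate the contribution of $\Ps_0(c)$. In \S\ref{S:split} we show that $[\Omega_d]$ is the integral of this integrand over the sums of line bundles of degrees $d_1,\dots,d_r$. Adding a component of the Higgs field amounts to taking one residue. This settles rank $2$ and type $(1,1,1)$.

The remaining types are treated in \S\S\ref{S:stack}--\ref{S:21}. Once its degrees are fixed, a triple is stable if it satisfies two conditions. We drop one of them. The resulting stack has two stratifications, one by the kernel of the Higgs field and one by the destabilizing subbundle. Apart from the stable locus, the strata of both are vector bundles over the same spaces of split Higgs bundles. Comparing the two stratifications gives one further residue of the integrals already computed in \S\ref{S:split}.

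\medskip
\noindent\textbf{Further remarks.}
We use no result of \cite{Tr}. Besides general algebraic geometry, we quote the basic properties of $\Hs_0(c)$ (Proposition~\ref{prop:facts}) and the residue formula on $\Ps_0(c)$ (Theorem~\ref{thm:taut}). Both are quoted in \cite{Tr} as well. The latter is needed only for the term with zero Higgs field, and plays no role in Theorem~\ref{thm:intro}. Our treatment of that term follows \cite[\S4]{Tr}, and the use of duality in \S\ref{S:21} also comes from \cite{Tr}.

The tools have a history. The local cohomology calculation in Lemma~\ref{lem:two} is the simplest case of the non-abelian localization of Teleman and Woodward \cite{Tel,TW}. Applying it to two stratifications was proposed by Halpern-Leistner \cite[Example 5.9]{HL2} and developed into a general theory by Karpov and Moreira \cite{KM}. The extensions that form our strata are those of Thaddeus's flips \cite{Th,GPGM}, and stacks of chains were stratified in a similar way in \cite{GHS} to compute motives. Hessians arising from Gaussian integrals appear in \cite{Wit,TW}, and the description of symmetric products by projective bundles goes back to \cite{Mat}. Sums of residues over degree vectors are familiar from twisted indices in gauge theory \cite{BZ,CK}, and are related to symmetric products in \cite{BFK}. Our contribution is to combine these tools, through the stack of \S\ref{SS:stack}, so that Theorem~\ref{thm:intro} follows from a single integral.

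\section{Moduli spaces of parabolic Higgs bundles and the residue formulas}\label{S:setup}

\noindent\textbf{Notation:} Throughout, $r\in\{2,3\}$. We put $\mathfrak t=\mathbb C^r/\mathbb C(1,\dots,1)$ and $\Lambda=\{d\in\mathbb Z^r:\sum d_i=0\}$. A vector $a$ with $\sum a_i=0$ defines a linear function $a(x)=\sum a_ix_i$ and a derivative $\partial_a=\sum a_i\,\partial/\partial x_i$ on $\mathfrak t$. The letter $\alpha$ runs over the roots $\alpha_{ij}=x_i-x_j$, $i\ne j$, and $\alpha_{ij}>0$ means $i<j$. We set $|x|^2=\frac1r\sum_{\alpha>0}\alpha(x)^2$. Every projection along $C$ is denoted by $\pi$.

\subsection{Moduli spaces of stable parabolic Higgs bundles}
Fix weights $c_1>\dots>c_r$ with $\sum c_i=0$ and $c_1-c_r<1$. We assume that $c$ is \emph{regular}, which for $r\le3$ means that no $c_i$ is an integer. A parabolic bundle $V$ has a flag $V_p=F_r\supset\dots\supset F_0=0$, and $F_{r+1-i}/F_{r-i}$ has weight $c_i$. Subbundles and quotients inherit some of the weights, and their parabolic degree is the degree minus the sum of these weights.

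The symbol $L_i$ always denotes a parabolic line bundle of weight $c_i$. The sheaf of parabolic maps $\ParHom(L_j,L_i)$ is $L_i\otimes L_j^\vee(-p)$ if $i<j$, and $L_i\otimes L_j^\vee$ otherwise. If there is a nonzero parabolic map $L\to L'$ of line bundles, then $\pardeg L\le\pardeg L'$.

We write $\ParEnd_0$ for the traceless endomorphisms that preserve the flag, and $\SParEnd_0$ for those that are also nilpotent at $p$. A Higgs bundle is a parabolic bundle $V$ with trivial determinant, together with a section $\Phi$ of $\SParEnd_0(V)\otimes K(p)$. It is stable if its proper nonzero $\Phi$-invariant subbundles have negative parabolic degree. The torus $\TT=\mathbb C^*$, with standard character $t$, rescales $\Phi$. The following facts are standard \cite{Sim,Yok,Th2,GPGM}.

\begin{proposition}\label{prop:facts}
\begin{enumerate}[label=(\roman*),leftmargin=2pc]
\item Stable Higgs bundles have only scalar automorphisms. They form a smooth quasi-projective variety $\Hs_0(c)$, which has a projective fixed locus and an equivariant universal bundle $\U$ with flag $\mathcal F_\bullet$.
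\item Deformations of $(V,\Phi)$ are governed by the complex $[\,\cdot\,,\Phi]\colon\ParEnd_0(V)\to t\SParEnd_0(V)\otimes K(p)$. The tangent bundle of $\Hs_0(c)$ has class $T'+T''$, where
\[
T'=-\pi_!\ParEnd_0(\U),\qquad T''=t\,\pi_!\bigl(\SParEnd_0(\U)\otimes K(p)\bigr).
\]
\item The fixed points are the stable Higgs bundles with a parabolic splitting $V=V_1\oplus\dots\oplus V_m$ for which $\Phi$ consists of nonzero maps $V_l\to V_{l+1}\otimes K(p)$. The splitting is unique, and $\TT$ acts on $\mathrm{Hom}(V_l,V_{l+1})$ by $t^{-1}$. For a Higgs bundle of this shape, stability can be tested on the invariant subbundles $\bigoplus V_l'$ with $V_l'\subset V_l$.
\end{enumerate}
\end{proposition}

The \emph{parabolic type} of a fixed point is the ordered partition $\mu=(\mu_1,\dots,\mu_m)$ such that $V_l$ carries the weights $c_i$, $i\in\mu_l$. Its \emph{type} is $(|\mu_1|,\dots,|\mu_m|)$. The fixed points of type $(r)$ form $\Ps_0(c)$.

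\subsection{Equivariant Euler characteristics}
For $k\in\mathbb Z_{>0}$ and $\lambda\in\Lambda$, let
\[
\mathcal L(k;\lambda)=\det(\U_p)^{k(1-g)}\otimes\det(\pi_!\U)^{-k}\otimes\bigotimes_i(\mathcal F_{r+1-i}/\mathcal F_{r-i})^{\lambda_i}.
\]
For a dominant weight $\nu$ of $\mathrm{GL}_r$, let $U_\nu$ be the bundle associated with $\U\otimes\mathcal F_1^\vee$ and the irreducible representation of highest weight $\nu$. Let $\phi^\nu$ be the character of this representation restricted to $\mathrm{SL}_r$, viewed as a function on $\mathfrak t$. Put $|\nu|=\sum\nu_i$ and $v=\frac{|\nu|}r(1,\dots,1,1-r)$.

\medskip
\noindent\textbf{Notation:} Let $\delta$ be a formal parameter. We treat two cases together.
\begin{itemize}[leftmargin=2pc]
\item If $\V=\mathcal L(k;\lambda)$, we put $\nu=0$, and $[f]$ is the value of $f$ at $\delta=0$.
\item If $\V=\mathcal L(k;\lambda)\otimes\pi_!(U_\nu\otimes K^{1/2})$, then $[f]$ is the coefficient of $\delta$ in $f$.
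\end{itemize}
The formulas for $\V$, $T'$ and $T''$ make sense for any family $\U$ of parabolic bundles. They do not change when $\U$ is twisted by a line bundle from the base.

\medskip
For a bundle $N$ with equivariant Chern roots $\gamma$, let $\E(N)=\prod_\gamma(1-e^{-\gamma})^{-1}$, and extend $\E$ multiplicatively to $K$-theory. The equivariant Euler characteristic is given by localization:
\[
\chi_t(\Hs_0(c),\V)=\sum_\mu\chi_\mu(\V),\qquad
\chi_\mu(\V)=\sum_F\int_F\ch(\V)\,\E(N_F)\Td(F).
\]
Here $F$ runs over the fixed components of parabolic type $\mu$, and $N_F$ is the moving part of $T'+T''$ on $F$. These are rational functions of $t$, so we may take $t=e^u$ with $u>0$.

\subsection{The residue formulas}\label{S:formulas}
Define the following functions on $\mathfrak t$:
\begin{gather*}
Q=\frac{k+r}2|x|^2+\sum_\alpha\Li_2(e^{\alpha-u})-\delta\phi^\nu,\qquad
\Delta_0=\prod_\alpha(1-e^\alpha)^{g-1}\prod_{\alpha>0}(1-e^{-\alpha}),\\
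\Delta_u=(1-e^{-u})^{(r-1)(g-1)}\prod_\alpha(1-e^{\alpha-u})^{g-1}\prod_{\alpha>0}(1-e^{\alpha-u}).
\end{gather*}
An ordered basis $\bb=(\beta_1,\dots,\beta_{r-1})$ consisting of roots is a $\mathbb Z$-basis of $\Lambda$, and gives coordinates $y_j=\beta_j(x)$. Let $\Hess Q$ be the matrix $(\partial(\partial_{\beta_j}Q)/\partial y_i)$; its determinant does not depend on $\bb$. For $d\in\Lambda$, put
\[
\Omega_d=\frac{r^g\,(\det\Hess Q)^g\,\exp(\lambda+v-\partial_dQ)}{\Delta_0\,\Delta_u}.
\]
Its coefficients in $\delta$ are single-valued meromorphic functions.

We write $\ires_{q,\bb}f$ for the iterated residue of $f\,\mathrm dy_1\cdots\mathrm dy_{r-1}$ at $y_j=\beta_j(q)$, where the residue in $y_1$ is taken last. Let $[c]_\bb\in\Lambda$ be obtained by rounding down the coordinates of $c$ in the basis $\bb$. For an ordered partition $\mu$, define $q_\mu\in\mathfrak t$ by $\alpha_{ij}(q_\mu)=(l'-l)u$ for $i\in\mu_l$ and $j\in\mu_{l'}$. Finally, define $\Bases[\mu]$ by the following table.
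\[
\begin{array}{c|c|c}
r&\mu&\Bases[\mu]\\\hline
2&(\{1,2\})&(\alpha_{12})\\
2&(\{i\},\{j\})&(\alpha_{ji})\\\hline
3&(\{1,2,3\})&(\alpha_{23},\alpha_{12}),\ (\alpha_{32},\alpha_{13})\\
3&(\{i\},\{j\},\{l\})&(\alpha_{ji},\alpha_{lj})\\
3&(\{a,b\},\{j\})&(\alpha_{ba},\alpha_{ja}),\ (\alpha_{ab},\alpha_{jb})\\
3&(\{j\},\{a,b\})&(\alpha_{ab},\alpha_{aj}),\ (\alpha_{ba},\alpha_{bj})
\end{array}
\]

\begin{theorem}[{\cite[Theorems 2.5 and 3.5]{Tr}}]\label{thm:main}
For every ordered partition $\mu$,
\begin{equation}\label{eq:main}
\chi_\mu(\V)=\sum_{\bb\in\Bases[\mu]}\ires_{q_\mu,\bb}
\left[\frac{\Omega_{[c]_\bb}}{\prod_{\beta\in\bb}(1-\exp\partial_\beta Q)}\right].
\end{equation}
If $q_\mu\ne0$, each factor $(1-\exp\partial_\beta Q)^{-1}$ is expanded in nonnegative powers of $\exp\partial_\beta Q$ before the residue is taken, and finitely many terms contribute. In particular, $\chi_t(\Hs_0(c),\V)$ is the sum of the right-hand sides over all $\mu$.
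\end{theorem}

To compare with the notation of \cite{Tr}, note that $\bigwedge_j\mathrm d(\partial_{\beta_j}Q)=\det\Hess Q\,\bigwedge_j\mathrm dy_j$, and that $\Delta_0\Delta_u$ is the denominator $W_t^{g-1}\prod_{\alpha>0}(1-e^{-\alpha})(1-e^{\alpha-u})$ used there. For $r=2$ and $y=x_1-x_2$, the partitions $(\{1,2\})$, $(\{2\},\{1\})$ and $(\{1\},\{2\})$ give the terms denoted there by $\mathrm{Res}_{y=0}$, $\mathrm{Res}^+_{y=-u}$ and $\mathrm{Res}^-_{y=u}$; for the last one, substitute $y_1=-y$.

We have $\Omega_d\exp\partial_\beta Q=\Omega_{d-\beta}$. By regularity, the coordinates of $c$ in the basis $\bb$ are not integers, so $\Lambda_\bb=[c]_\bb-\sum_{\beta\in\bb}\mathbb Z_{\ge0}\beta$. Thus for $q_\mu\ne0$, formula \eqref{eq:main} is exactly Theorem~\ref{thm:intro}.

\section{Contribution of the type-$(r)$ component}\label{S:zero}

\subsection{Characteristic classes of a family}
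Let $\U$ be a family of parabolic bundles with trivial determinant, parametrized by a smooth projective variety $X$ and equivariant for a torus acting trivially on $X$. Let $w=(w_1,\dots,w_r)$ be its Chern roots, and let $z_i=c_1(\mathcal F_{r+1-i}/\mathcal F_{r-i})$. For a symmetric function $f$ on $\mathfrak t$, or for any $f$ if $\U$ is a sum of line bundles, put
\[
\D f=-\pi_*f(w).
\]
Here $f(w)$ is defined by Taylor expansion around the equivariant weights.

\begin{lemma}\label{lem:family}
If $t\End_0(\U)$ has no trivial weight, then
\[
\ch(\V)\,\E(T'')=\left[\frac{e^{(\lambda+v)(z)}}{\Delta_u(z)}\,\exp\D\Bigl(Q-\frac r2|x|^2\Bigr)\right].
\]
\end{lemma}

\begin{proof}
Let $W$ be a bundle on $X\times C$ with Chern roots $\gamma$, and let $L$ be a line bundle on $C$. By Grothendieck--Riemann--Roch,
\[
\ch\pi_!(W\otimes L)=\pi_*\ch(W)+\chi(L)\ch(W_p).
\]
The class $\sum w_i=\sum z_i$ is pulled back from $X$, and $\ch(U_\nu)=e^{v(z)}\phi^\nu(w)$. Therefore
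\begin{equation}\label{eq:classes}
c_1(\mathcal L(k;\lambda))=\lambda(z)+\D\bigl(\tfrac k2|x|^2\bigr),\qquad
\ch\pi_!(U_\nu\otimes K^{1/2})=-e^{v(z)}\,\D\phi^\nu.
\end{equation}
Riemann--Roch also shows that the $n$-th power sum of the Chern roots of $\pi_!(W\otimes K^{1/2})$ is $\pi_*\sum_\gamma\gamma^{n+1}/(n+1)$. So the sum of a function over these roots is $\pi_*$ of the sum of its primitive over the $\gamma$. A primitive of $\log(1-e^{-\gamma})$ is $\Li_2(e^{-\gamma})$. Hence, if $W$ has no trivial weight,
\begin{equation}\label{eq:dilog}
\E\bigl(\pi_!(W\otimes L)\bigr)=\E(W_p)^{\chi(L)}\exp\Bigl(-\pi_*\sum_\gamma\Li_2(e^{-\gamma})\Bigr).
\end{equation}
Take $W=t\End_0(\U)$ and $L=K(p)$, so that $\chi(L)=g$. The quotient $\End_0(\U)/\SParEnd_0(\U)$ is a bundle on $X\times\{p\}$ with Chern character $r-1+\sum_{\alpha>0}e^{\alpha(z)}$. We obtain
\[
\E(T'')=\Delta_u(z)^{-1}\exp\D\Bigl(\sum_\alpha\Li_2(e^{\alpha-u})\Bigr).
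\]
Together with \eqref{eq:classes}, this proves the lemma.
\end{proof}

\subsection{The residue at the origin}
Let $\mu$ be the partition with one part. For a function $f$ and a symmetric function $\mathbf Q$, put
\begin{align*}
I(f,\mathbf Q)&=\int_{\Ps_0(c)}f(z)\exp\D\Bigl(\mathbf Q-\frac r2|x|^2\Bigr)\Td(\Ps_0(c)),\\
R(f,\mathbf Q)&=\sum_{\bb\in\Bases[\mu]}\ires_{0,\bb}
\frac{r^g\,(\det\Hess\mathbf Q)^g\,f\exp(-\partial_{[c]_\bb}\mathbf Q)}{\Delta_0\prod_{\beta\in\bb}(1-\exp\partial_\beta\mathbf Q)}.
\end{align*}
In this notation, the known residue formula for parabolic bundles is the following.

\begin{theorem}[{\cite[Theorem 6.1]{Taut}; \cite{SzT} for $m=0$}]\label{thm:taut}
Let $k\in\mathbb Z_{>0}$ and $\lambda\in\Lambda$, and let $\nu[1],\dots,\nu[m]$ be dominant weights, with associated vectors $v[1],\dots,v[m]$. Then the Euler characteristic of $\mathcal L(k;\lambda)\otimes\bigotimes_j\pi_!(U_{\nu[j]}\otimes K^{1/2})$ on $\Ps_0(c)$ is the coefficient of $\delta_1\cdots\delta_m$ in
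\[
R\Bigl(e^{\lambda+\sum_jv[j]},\ \frac{k+r}2|x|^2-\sum_j\delta_j\phi^{\nu[j]}\Bigr).
\]
\end{theorem}

By \eqref{eq:classes}, the theorem says that this coefficient is the same for $I$ and for $R$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for type $(r)$]
The normal bundle of $\Ps_0(c)$ is $T''$. By Lemma~\ref{lem:family}, we must show that $[I(f,Q)]=[R(f,Q)]$ for $f=e^{\lambda+v}/\Delta_u$.

Since $Q$ is symmetric, $\partial_\beta Q/\beta$ is holomorphic at the origin. Its value at $x=0$, $\delta=0$ is $k+r+2r/(t-1)$. Hence both sides are rational in $t$, and they can be expanded in $t^{-1}$ under the integral and residue signs. The coefficients of $1/\Delta_u$ are linear combinations of the $e^{\lambda'}$ with $\lambda'\in\Lambda$. The coefficients of
\[
\sum_\alpha\Li_2(e^{\alpha-u})=\sum_{n\ge1}\frac{t^{-n}}{n^2}\sum_\alpha e^{n\alpha}
\]
are linear combinations of characters $\phi^{\nu'}$ with $|\nu'|=0$. By Taylor's formula, each coefficient of the required identity is a finite linear combination of instances of Theorem~\ref{thm:taut}, in which weights may be repeated.
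\end{proof}

\section{Split Higgs bundles and the type-$(1,\dots,1)$ components}\label{S:split}

\subsection{Integration over the Jacobians}
For $d\in\Lambda$, let $J_d\cong\Jac(C)^{r-1}$ be the variety of tuples $(L_1,\dots,L_r)$ with $\deg L_i=d_i$ and $\bigotimes L_i\cong\mathcal O$. Let $\mathcal L_i$ be the Poincar\'e bundles, trivial on $J_d\times\{p\}$. For $\alpha=\alpha_{ij}$, put
\[
P_\alpha=\ParHom(\mathcal L_j,\mathcal L_i),\qquad G_\alpha=\pi_!(P_\alpha\otimes K(p)).
\]
Consider the family $\U=\bigoplus e^{x_i}\mathcal L_i$, where the $x_i$ are independent equivariant parameters. For this family $z=x$ and $T'+T''=(r-1)(g-1)+N(x)$, where
\begin{equation}\label{eq:N}
N(x)=(r-1)(g-1)\,t-\sum_\alpha e^\alpha\,\pi_!P_\alpha+\sum_\alpha te^\alpha\,G_\alpha.
\end{equation}

\begin{lemma}\label{lem:gauss}
We have $\int_{J_d}\ch(\V)\,\E(N(x))=[\Omega_d]$.
\end{lemma}

\begin{proof}
Let $\omega\in H^2(C)$ be the class of a point, and let $e_1,\dots,e_{2g}$ be a symplectic basis of $H^1(C)$. A basis $(\beta_i)$ of $\Lambda$ identifies $J_d$ with $\Jac(C)^{r-1}$, and then
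\[
w=x+\sum_i\beta_i\sum_{m=1}^{2g}\zeta^i_me_m+d\,\omega.
\]
Here $\zeta^i_1,\dots,\zeta^i_{2g}$ is a basis of $H^1$ of the $i$-th Jacobian, on which $\prod_{m\le g}\zeta^i_m\zeta^i_{m+g}$ has integral $1$. Taylor's formula gives
\begin{equation}\label{eq:D}
\D f=-\partial_df+\sum_{m=1}^g\sum_{i,j}(\partial_{\beta_i}\partial_{\beta_j}f)\,\zeta^i_m\zeta^j_{m+g}.
\end{equation}

Apply \eqref{eq:dilog} to each $e^\alpha P_\alpha$, with $L=\mathcal O(-p)$ if $\alpha>0$ and $L=\mathcal O$ otherwise. We get
\[
\E\Bigl(-\sum_\alpha e^\alpha\pi_!P_\alpha\Bigr)
=\frac1{\Delta_0}\exp\D\Bigl(-\sum_\alpha\Li_2(e^{-\alpha})\Bigr)
=\frac1{\Delta_0}\exp\D\Bigl(\frac r2|x|^2\Bigr).
\]
The second equality uses $-\Li_2(e^\alpha)-\Li_2(e^{-\alpha})=\frac12\alpha^2+\alpha\log(-1)+\mathrm{const}$. The linear terms contribute the sign $(-1)^{\sum_{i<j}(d_i-d_j)}$, which is $1$ because $\sum d_i=0$.

By Lemma~\ref{lem:family}, the integrand is therefore $[e^{\lambda+v}\exp(\D Q)/\Delta_0\Delta_u]$. Each value of $m$ in \eqref{eq:D} contributes one determinant to the integral, so
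\[
\int_{J_d}\exp\D Q=\exp(-\partial_dQ)\,\det(\partial_{\beta_i}\partial_{\beta_j}Q)^g.
\]
Finally, $\det(\partial_{\beta_i}\partial_{\beta_j}Q)=r\det\Hess Q$, because the Gram determinant of $\Lambda$ is $r$.
\end{proof}

\subsection{Adding the Higgs field}\label{SS:Z}
Fix $\mu$ with at least two parts, a basis $\bb\in\Bases[\mu]$, and $d\in\Lambda$. Let $\ba=\{\beta\in\bb:\beta(q_\mu)=-u\}$. Thus $\ba=\bb$ for type $(1,\dots,1)$, and $\ba=\{\beta_2\}$ for types $(2,1)$ and $(1,2)$.

Let $Z=Z_{\bb,d}$ parametrize a point of $J_d$ together with, for each $\beta\in\ba$, a nonzero section of $P_\beta\otimes K(p)$ up to scale. If $m_\beta$ is the degree of this line bundle, then $Z$ is the fibre product of $J_d$ and $\prod_{\beta\in\ba}\Sym^{m_\beta}C$ over $\prod_{\beta\in\ba}\Jac^{m_\beta}(C)$. The map from $J_d$ to the last product is smooth, since $\ba$ is linearly independent. So $Z$ is empty, or it is smooth and projective of dimension $\dim J_d+\sum_{\beta\in\ba}(m_\beta-g)$.

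Let $\mathcal O_\beta(-1)$ be the line spanned by the section. We equip $Z$ with the family $\bigoplus e^{x_i}\mathcal L_i$, where the $e^{x_i}$ now stand for equivariant line bundles on $Z$ such that
\begin{equation}\label{eq:subst}
e^\beta=t^{-1}\mathcal O_\beta(1)\ \text{ for }\beta\in\ba,\qquad e^{\beta_1}=s\ \text{ if }\beta_1\notin\ba.
\end{equation}
Here $s=e^{y_1}$ is the standard character of an auxiliary torus $\Gm$. The tautological sections form an invariant Higgs field on this family. After the substitution \eqref{eq:subst}, no $e^\alpha$ has trivial weight, and $te^\alpha$ has trivial weight exactly when $\alpha\in\ba$. The moving part of $T'+T''$ is thus
\[
N_Z=N(x)-\sum_{\beta\in\ba}te^\beta G_\beta.
\]

\begin{proposition}\label{prop:Z}
The integral $\int_Z\ch(\V)\,\E(N_Z)\Td(Z)$ is obtained from $[\Omega_d]$ by taking the residue at $y_j=-u$ for each $\beta_j\in\ba$. In particular, this residue vanishes if $Z$ is empty.
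\end{proposition}

\begin{proof}
Suppose first that $\ba=\{\beta\}$. Represent $R\pi_*(P_\beta\otimes K(p))$ by a complex $G^0\to G^1$ of vector bundles on $J_d$, with Chern roots $\gamma^0$ and $\gamma^1$. Then $Z$ is the zero scheme of the induced section of $G^1(1)$ on the bundle of lines $\mathbb P(G^0)$. It is empty or smooth of the expected dimension, so its class is the top Chern class of $G^1(1)$, and
\begin{equation}\label{eq:TZ}
TZ=TJ_d+\mathcal O_\beta(1)\,G_\beta-1.
\end{equation}
Write $\eta=c_1(\mathcal O_\beta(1))$. Push-forward from $\mathbb P(G^0)$ to $J_d$ divides by $\prod(\eta+\gamma^0)$ and takes the residue at $\eta=0$. Since $TJ_d$ is trivial, for any power series $f(\eta)$ with coefficients in $H^*(J_d)$ we get
\[
\int_Zf\,\Td(Z)=\res_{\eta=0}\int_{J_d}f\,\frac{\prod(1-e^{-\eta-\gamma^1})}{\prod(1-e^{-\eta-\gamma^0})}\,\mathrm d\eta
=\res_{\eta=0}\int_{J_d}f\,\E(e^\eta G_\beta)\,\mathrm d\eta.
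\]
If $\ba$ has two elements, the same argument on the fibre product of two projective bundles gives one residue and one factor $\E(e^\eta G_\beta)$ for each of them.

By \eqref{eq:subst}, $\eta=\beta(x)+u$. For $f=\ch(\V)\,\E(N_Z)$, the integrand on the right is therefore $\ch(\V)\,\E(N(x))$, and Lemma~\ref{lem:gauss} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro} for type $(1,\dots,1)$]
Let $\mu=(\{i\},\{j\},\{l\})$, and let $\bb$ be its basis. By Proposition~\ref{prop:facts}(iii), the Higgs bundles parametrized by $Z_{\bb,d}$ are stable exactly when $L_l$ and $L_j\oplus L_l$ have negative parabolic degree. Since
\[
c-d=(d_i-c_i)\,\alpha_{ji}+(c_l-d_l)\,\alpha_{lj},
\]
this means that $d\in\Lambda_\bb$. The same holds in rank $2$, where $c-d=(c_j-d_j)\alpha_{ji}$. Hence $\bigsqcup_{d\in\Lambda_\bb}Z_{\bb,d}$ maps bijectively onto the fixed locus of parabolic type $\mu$. Both are smooth and each $Z_{\bb,d}$ is projective, so the map is an isomorphism, and finitely many $Z_{\bb,d}$ are nonempty. The normal bundle is $N_Z$, and Proposition~\ref{prop:Z} gives the formula.
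\end{proof}

This completes the case $r=2$. From now on, $r=3$.

\section{A stack of parabolic triples}\label{S:stack}

\subsection{Comparing two stratifications}
A \emph{stratification} of a stack is a finite ordered decomposition into smooth locally closed substacks such that, for every $i$, the union of the first $i$ strata is open. Let $\X$ be a smooth algebraic stack of finite type over $\mathbb C$. Suppose that we are given a smooth projective variety $M$, possibly empty, and finitely many smooth projective varieties $Z$. Each $Z$ carries vector bundles $N^+$ and $N^-$ on which $\Gm$ acts with weights $+1$ and $-1$. Put $S^\pm_Z=[N^\pm/\Gm]$, and assume the following.
\begin{enumerate}[label=(S\arabic*),leftmargin=2.5pc]
\item $\X$ has one stratification by the $S_Z^+$, and another by the open stratum $M$ and the $S_Z^-$.
\item The zero sections of $S_Z^+$ and $S_Z^-$ give the same map $Z\times B\Gm\to\X$.
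\item On the zero section, the normal bundle of $S_Z^\pm$ has the equivariant $K$-class of $N^\mp$.
\end{enumerate}
By (S2), classes on $\X$ restrict to $\Gm$-equivariant classes on $Z$. We write $s=e^y$ for the standard character of $\Gm$.

\begin{lemma}\label{lem:two}
Let $\mathcal W$ and $\mathcal N$ be Laurent polynomials in $t$ whose coefficients are differences of vector bundles of constant rank on $\X$. If $\mathcal N$ has no constant term, then
\[
\int_M\ch(\mathcal W)\,\E(\mathcal N)\Td(M)
=\sum_Z\res_{y=0}\int_Z\ch(\mathcal W)\,\E(\mathcal N+N^++N^-)\Td(Z)\,\mathrm dy.
\]
\end{lemma}

\begin{proof}
First let $\mathcal N=0$, and let $\mathcal W$ be a vector bundle. The integral over $Z$ is then a rational function $\rho_Z(s)$ with poles only at $0$, $1$ and $\infty$.

Let $S=S_Z^\pm$. It is closed in the open union of itself and the preceding strata; let $N_S$ be its normal bundle and $e$ its codimension. The local cohomology sheaves $\mathcal H^i_S(\mathcal W)$ vanish for $i\ne e$, and $\mathcal H^e_S(\mathcal W)$ is filtered by order of pole, with quotients $\mathcal W|_S\otimes\det N_S\otimes\Sym^mN_S$ for $m\ge0$. The cohomology of a vector bundle on $S$ is the cohomology of the weight-zero part of its direct image on $Z$. Filter this direct image by order of vanishing along the zero section. Using (S3), we find that the cohomology of $\mathcal W$ with supports in $S$ has Euler characteristic
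\[
\chi_S=(-1)^e\sum_{m,m'\ge0}\chi\bigl(Z,\ \mathcal W\otimes\det N^\mp\otimes\Sym^mN^\mp\otimes\Sym^{m'}(N^\pm)^\vee\bigr)^{\Gm}.
\]
Both $N^\mp$ and $(N^\pm)^\vee$ have weight $\mp1$. So only finitely many steps of the two filtrations have a weight-zero part, and this cohomology is finite-dimensional.

Expand $(1-e^{-\gamma})^{-1}$ as $\sum_{m\ge0}e^{-m\gamma}$ for the Chern roots of $N^\pm$, and as $-\sum_{m\ge1}e^{m\gamma}$ for those of $N^\mp$. Riemann--Roch shows that $\chi_S$ is the constant term of the expansion of $\rho_Z$ at $s=\infty$ if $S=S_Z^+$, and at $s=0$ if $S=S_Z^-$. The long exact sequences of local cohomology give
\[
\sum_Z\chi_{S_Z^+}=\chi(\X,\mathcal W)=\chi(M,\mathcal W)+\sum_Z\chi_{S_Z^-}.
\]
By the residue theorem, $\chi_{S_Z^+}-\chi_{S_Z^-}=\res_{s=1}\rho_Z\,\mathrm ds/s$. This proves the lemma for $\mathcal N=0$, and by linearity we may take any $\mathcal W\in K^0(\X)\otimes\mathbb R$.

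In general, write $\mathcal N=A-A'$, where $A$ and $A'$ are bundles without trivial $\TT$-weight. Since $t>1$, the class $\wedge_{-1}A^\vee=\sum(-1)^i\wedge^iA^\vee$ has nonzero rank $\kappa\in\mathbb R$. Write it as $\kappa(1-\epsilon)$, with $\epsilon$ of rank zero. On $M$ and on each $Z$, the Chern character of $\kappa^{-1}(1+\epsilon+\dots+\epsilon^m)\wedge_{-1}A'^\vee$ agrees with $\E(\mathcal N)$ up to degree $2m$, where $\deg y=2$. For large $m$, the difference affects neither side of the formula. So we may absorb this class into $\mathcal W$.
\end{proof}

\subsection{The stack and its strata}\label{SS:stack}
Let $\mu=(\mu_1,\{j\})$ be of type $(2,1)$, and fix an integer $n<c_j$. A \emph{triple} $(E,L_j,\varphi)$ consists of a rank $2$ parabolic bundle $E$ with weights indexed by $\mu_1$, a line bundle $L_j\cong\det E^\vee$ of degree $n$, and a nonzero section $\varphi$ of $\ParHom(E,L_j)\otimes K(p)$. We remove the scalar automorphisms by trivializing the fibre of $L_j$ at $p$. In families, this means that $L_j=\det E^\vee\otimes\det E_p$.

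The inequality $n<c_j$ says that $\pardeg L_j<0$, which is necessary for the Higgs bundle $E\oplus L_j$ to be stable. The other subbundles to be tested are $\ker\varphi$ and $L\oplus L_j$, for line subbundles $L\subset E$. So the triple is stable if and only if
\begin{enumerate}[label=(\alph*),leftmargin=2.5pc]
\item $\pardeg\ker\varphi<0$, and
\item every quotient line bundle of $E$ has positive parabolic degree.
\end{enumerate}
Let $\X$ be the stack of triples satisfying (a), and let $M\subset\X$ be the stable locus.

The two bases in $\Bases[\mu]$ are $\bb=(\alpha_{ba},\alpha_{ja})$, for the two orderings $(a,b)$ of $\mu_1$. We have
\begin{equation}\label{eq:cone}
c-d=(c_b-d_b)\,\alpha_{ba}+(c_j-d_j)\,\alpha_{ja}.
\end{equation}
Thus $d\in\Lambda_\bb$ means that $L_b$ and $L_j$ have negative parabolic degree, and then $\pardeg L_a>0$. If moreover $Z_{\bb,d}$ is nonempty, then $c_a<d_a\le d_j+2g-1$ and $d_j<c_j$. This leaves finitely many $d$, even when $n$ varies.

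\begin{proposition}\label{prop:strata}
The stack $\X$ is smooth and of finite type, and $M$ is the fixed locus of parabolic type $\mu$ with $\deg L_j=n$. Conditions \textup{(S1)--(S3)} hold for the varieties $Z=Z_{\bb,d}$ with $\bb\in\Bases[\mu]$, $d\in\Lambda_\bb$ and $d_j=n$, and for bundles of classes
\begin{equation}\label{eq:Npm}
N^+=-e^{\alpha_{ba}}\pi_!P_{\alpha_{ba}},\qquad
N^-=-e^{\alpha_{ab}}\pi_!P_{\alpha_{ab}}+te^{\alpha_{jb}}G_{\alpha_{jb}}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Smoothness.} Deformations of a triple are governed by the $\TT$-invariant part of the complex of Proposition~\ref{prop:facts}(ii) for $tE\oplus L_j$. Up to sign, it is
\[
\ParEnd(E)\to\ParHom(E,L_j)\otimes K(p),\qquad\psi\mapsto\varphi\circ(\psi+\operatorname{tr}\psi).
\]
This map is surjective at the generic point of $C$, so $\mathbb H^2$ vanishes and the stack of triples is smooth. Stable triples have no automorphisms. The map from $M$ to the stated fixed locus is bijective on points and on tangent spaces, hence an isomorphism.

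\emph{The strata.} Fix $\bb$ and $d$. A split triple of degree $d$ is one with $E=L_a\oplus L_b$ and $\varphi=(\varphi_a,0)$. These form the stack $Z\times B\Gm$, with the family \eqref{eq:subst}. Indeed, the automorphisms of $L_a$ rescale $\varphi_a$, and those of $L_b$ form $\Gm$. Let $S^+$ and $S^-$ be the stacks of triples equipped with an exact sequence of parabolic bundles of degrees prescribed by $d$:
\begin{align*}
S^+:&\quad 0\to L_b\to E\to L_a\to0,\qquad\varphi|_{L_b}=0,\\
S^-:&\quad 0\to L_a\to E\to L_b\to0,\qquad\varphi|_{L_a}\ne0.
\end{align*}
In both cases $\varphi$ induces a nonzero map $\varphi_a$ on $L_a$, so both stacks map to $Z\times B\Gm$.

The objects of $S^+$ over a given split triple are classified by $H^1(\ParHom(L_a,L_b))$. They have no automorphisms, because $\pardeg L_a>0>\pardeg L_b$ gives
\begin{equation}\label{eq:van}
H^0(\ParHom(L_a,L_b))=0.
\end{equation}
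An object of $S^-$ is given by an extension cocycle together with the restrictions of $\varphi$ to local lifts of $L_b$. Such objects are classified by $\mathbb H^1$ of the complex
\begin{equation}\label{eq:cx}
\varphi_a\colon\ParHom(L_b,L_a)\to\ParHom(L_b,L_j)\otimes K(p).
\end{equation}
This is an injective map of line bundles, so $\mathbb H^0=\mathbb H^2=0$. By cohomology and base change, $S^\pm=[N^\pm/\Gm]$ for vector bundles $N^\pm$ of classes \eqref{eq:Npm}. They have weights $\pm1$, and both zero sections consist of the split triples. This gives (S2).

\emph{Condition \textup{(S1)} on points.} In $S^+$ we have $L_b=\ker\varphi$, so the stacks $S^+$ partition the points of $\X$. In $S^-$, every line subbundle other than $L_a$ maps nontrivially to $L_b$, and so has negative parabolic degree. Hence $L_a$ is determined by $E$, condition (a) holds, and (b) fails. Conversely, suppose that (a) holds and that a quotient $L_b$ violates (b). By regularity $\pardeg L_b<0$. The kernel $L_a$ then has positive parabolic degree, so it is not $\ker\varphi$. Thus the stacks $S^-$ partition the points of $\X\setminus M$.

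\emph{The strata are locally closed.} For any triple, let $h^+=\pardeg\ker\varphi$, and let $h^-$ be the largest parabolic degree of a line subbundle of $E$. A possible value $h$ of these functions determines a degree and a weight. Let $Y_h^-$ be the stack of triples with a nonzero parabolic map $L\to E$, where $L$ has this degree and weight. Let $Y_h^+\subset Y_h^-$ be the substack where $\varphi$ kills $L$. Both are closed in a relative Quot scheme, hence proper over the stack of triples. The image of $Y_h^\pm$ is the locus $h^\pm\ge h$, which is therefore closed. In particular, $\X$ and $M$ are open.

Let $h$ be the value of $h^\pm$ on $S^\pm$. Over the open part $\{h^\pm\le h\}$ of $\X$, the saturation of $L$ cannot have larger parabolic degree than $L$. So $L$ is a subbundle with its induced weight, and $Y_h^\pm=S^\pm$ there. Thus $S^\pm$ is proper over this open part, and we have seen that it is injective. It is also unramified. Indeed, a first-order deformation of $L$ inside a fixed triple is a section of the kernel of \eqref{eq:cx} for $S^+$, and an element of \eqref{eq:van} for $S^-$. Hence $S^\pm$ is a closed substack of $\{h^\pm\le h\}$. Ordering the strata by increasing $h^\pm$ gives (S1). There are finitely many nonempty strata, so $\X$ is of finite type.

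\emph{Normal bundles.} The tangent class of $\X$ on $Z\times B\Gm$ is the $\TT$-invariant part of $T'+T''$. By \eqref{eq:N} and \eqref{eq:TZ}, it equals
\begin{equation}\label{eq:TX}
2(g-1)+te^{\alpha_{ja}}G_{\alpha_{ja}}+N^++N^-=(TZ-1)+N^++N^-.
\end{equation}
The tangent class of $S^\pm$ there is $(TZ-1)+N^\pm$, which gives (S3).
\end{proof}

\section{Contributions of type-$(2,1)$ and type-$(1,2)$ components}\label{S:21}

\begin{proof}[Proof of Theorem~\ref{thm:intro} for type $(2,1)$]
Fix $n<c_j$, and consider the family $\U=tE\oplus L_j$ on $\X$. Since $\X$ is of finite type, for any vector bundle $W$ on $\X\times C$ and $m\gg0$, the class $\pi_!W$ is the difference of the vector bundles $\pi_*(W(mp))$ and $\pi_*(W(mp)|_{mp})$. So $\V$ and $T'+T''$ are Laurent polynomials of the kind allowed in Lemma~\ref{lem:two}.

Let $\mathcal N$ be $T'+T''$ with its constant term in $t$ removed. On $M$, it is the normal bundle in $\Hs_0(c)$. On $Z=Z_{\bb,d}$, equation \eqref{eq:TX} gives $\mathcal N+N^++N^-=N_Z$. By Lemma~\ref{lem:two} and Propositions~\ref{prop:strata} and~\ref{prop:Z}, the contribution of $M$ is
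\[
\sum_Z\res_{y_1=0}\int_Z\ch(\V)\,\E(N_Z)\Td(Z)\,\mathrm dy_1
=\sum_{\bb\in\Bases[\mu]}\ \sum_{\substack{d\in\Lambda_\bb\\ d_j=n}}\ \res_{y_1=0}\,\res_{y_2=-u}[\Omega_d]\,\mathrm dy_1\mathrm dy_2.
\]
The point $q_\mu$ has coordinates $(y_1,y_2)=(0,-u)$. Summing over $n<c_j$ and using \eqref{eq:cone}, we obtain the formula. Only the finitely many $d$ with $Z_{\bb,d}\ne\varnothing$ contribute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro} for type $(1,2)$]
Now the Higgs field is a map $L_j\to E\otimes K(p)$. Dualizing a parabolic bundle changes the signs of its weights and of its parabolic degree. It identifies $\ParHom(V,V')$ with $\ParHom(V'^\vee,V^\vee)$ and preserves stability. Apply Proposition~\ref{prop:strata} to the dual triples $E^\vee\to L_j^\vee\otimes K(p)$, and dualize back. This replaces $c$, $d$ and every root by their negatives.

The split triples are then those of $Z_{\bb,d}$ for $\bb=(\alpha_{ab},\alpha_{aj})\in\Bases[\mu]$, and $\Gm$ acts on $N^+$ by $e^{\alpha_{ab}}=e^{y_1}$. The degree conditions become $d_b>c_b$ and $d_j>c_j$. They again say that $d\in\Lambda_\bb$, since
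\[
c-d=(d_b-c_b)\,\alpha_{ab}+(d_j-c_j)\,\alpha_{aj}.
\]
Proposition~\ref{prop:Z} was proved for these bases too. So the preceding proof applies to the family $\U=L_j\oplus t^{-1}E$ without further change.
\end{proof}

This proves Theorem~\ref{thm:intro}. Together with \S\ref{S:zero}, it proves Theorem~\ref{thm:main}.

\end{document}
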